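\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Stab}{\operatorname{Stab}}

\title{A short proof that $\SL(3,\Z)$ is not Howson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ye and Zhang showed that two $2$-generated subgroups of $\SL(3,\Z)$ can have an
intersection that is not finitely generated. We prove their theorem from a single
identity. The affine maps $a(x,y)=(x+2y+1,\,y)$ and $b(x,y)=(x+1,\,2x+y+1)$
generate a free group, and every word $a^nb^{-2n}a^n$ fixes the origin. This word
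carries the origin through the point $(n,0)$, so the stabilizer of the origin
cannot be finitely generated. The same maps give finitely generated intersections
of unbounded rank between subgroups of rank $2$, where Ye and Zhang used rank $4$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\rank(G)$ for the least number of elements needed to generate a
group $G$.

A group is \emph{Howson} if any two of its finitely generated subgroups meet in a
finitely generated subgroup. The name comes from Howson's theorem of 1954 that
free groups have this property \cite{How54}. Virtually free groups such as
$\SL(2,\Z)$ have it too. The standard group without it is $F_2\times\Z$, which
embeds in $\SL(n,\Z)$ for $n\geq4$. The remaining case $n=3$ (see Long and Reid
\cite{LR11}) was settled in 2026 by Ye and Zhang \cite{YZ26}. In this note we give
a simpler proof of their result.

\begin{thm}[Ye--Zhang]\label{thm:main}
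There are $2$-generated subgroups $H,K\leq\SL(3,\Z)$ such that $H\cap K$ is not
finitely generated. Hence $\SL(3,\Z)$ is not Howson.
\end{thm}

The setting is due to Ye and Zhang. They lift Sanov's free subgroup of $\SL(2,\Z)$
to the affine group $\Z^2\rtimes\SL(2,\Z)$ in two ways, so that the intersection
of the lifts is the stabilizer of the origin. They then compute the powers of both
affine generators and show by induction that the orbit of the origin contains all
integer points of a certain line. A second computation finds a loop at each of
these points, and they conclude that the core of the Schreier graph is infinite.

We choose a different lift, in which one generator $a$ moves the origin along a
line and the other generator $b$ moves points along parabolas. Going out along the
line, across a parabola and back along the line gives
\[
(0,0)\xrightarrow{\ a^n\ }(n,0)\xrightarrow{\ b^{-2n}\ }(-n,0)
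\xrightarrow{\ a^n\ }(0,0).
\]
This replaces both the induction and the separate construction of loops. Since
these paths already start and end at the origin, free cancellation finishes the
proof, and no core graph is needed. A jump like the middle one occurs within the
induction of \cite[Lemma 3.1]{YZ26}. The new point is the choice of $a$, which
closes that jump up at once.

Following Ara\'ujo, Silva and Sykiotis \cite{ASS15}, a group is \emph{strongly
Howson} if $\rank(H\cap K)$ is bounded by a function of $\rank(H)$ and $\rank(K)$
for all finitely generated subgroups $H,K$. This condition is strictly stronger
than the Howson property, by Zhang and Zhao \cite{ZZ26}, and it remains so among
finitely generated groups, by Wang and Zhang \cite{WZ26}. Ye and Zhang
\cite[Theorem 1.2]{YZ26} found pairs of subgroups of rank $4$ in $\SL(3,\Z)$
whose intersections have finite but unbounded rank. Our example lowers $4$ to $2$,
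which is best possible because subgroups of cyclic groups are cyclic.

\begin{thm}\label{thm:rank}
There are subgroups $K$ and $H_q$ $(q\geq2)$ of $\SL(3,\Z)$, all of rank $2$, such
that $H_q\cap K$ is free of finite rank at least $q+1$.
\end{thm}

\section{Free groups: basic facts}

The proof of Theorem \ref{thm:main} uses two classical facts, which we prove for
completeness.

\begin{lem}[Sanov \cite{San47}]\label{lem:sanov}
The matrices $U=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$V=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ form a basis of a
free subgroup $F\leq\SL(2,\Z)$.
\end{lem}

\begin{proof}
Nonzero powers of $U$ map $\{|x|<|y|\}$ into $\{|x|>|y|\}$, and nonzero powers of
$V$ map the second set into the first. Every nonempty reduced word is conjugate
to one that begins and ends with $U^{\pm1}$, and such a word maps the first set
into the second. So it is not the identity.
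\end{proof}

Let a free group with a given basis act on the left on a set with base point $o$.
The \emph{trajectory} of a word $w=z_k\cdots z_2z_1$ in the basis elements and
their inverses is the set of points
\[
T(w)=\{o,\ z_1(o),\ z_2z_1(o),\ \dots,\ w(o)\}.
\]
The next lemma is the easy direction of the correspondence between finitely
generated subgroups and finite graphs \cite{Sta83,KM02}.

\begin{lem}\label{lem:finite}
If $\Stab(o)$ is finitely generated, then one finite set contains the trajectories
of all reduced words fixing $o$.
\end{lem}

\begin{proof}
Take finitely many words representing generators of $\Stab(o)$ and their inverses,
and let $Y$ consist of $o$ and the points of their trajectories. Each of these
words returns to $o$, so any concatenation of them has its trajectory in $Y$.
Every reduced word fixing $o$ is obtained from such a concatenation by deleting
pairs $zz^{-1}$, and a deletion adds no point to the trajectory.
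\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The subgroups $H$ and $K$}
We regard $\Z^2\rtimes\SL(2,\Z)$ as a subgroup of $\SL(3,\Z)$ by identifying the
affine map $p\mapsto Ap+v$ of $\Z^2$ with the matrix
$\left(\begin{smallmatrix}A&v\\0&1\end{smallmatrix}\right)$. Let $H$ be the group
of linear maps $F=\langle U,V\rangle$, and let $K=\langle a,b\rangle$, where
\[
a=\begin{pmatrix}1&2&1\\0&1&0\\0&0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0&1\\2&1&1\\0&0&1\end{pmatrix}.
\]
The linear parts of $a$ and $b$ are $U$ and $V$, so $K$ is free on $a,b$ by Lemma
\ref{lem:sanov}. Every element of $K$ has its linear part in $F$, so it lies in
$H$ exactly when it fixes $o=(0,0)$. Thus
\[
H\cap K=\Stab_K(o).
\]

\subsection{The stabilizer is not finitely generated}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $a$ shifts the $x$-axis by one step, and $b$ shifts each parabola
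$y=x^2-c$ by one step:
\[
a(x,0)=(x+1,0),\qquad b(x,\,x^2-c)=\bigl(x+1,\,(x+1)^2-c\bigr).
\]
For $n\geq1$, the points $(n,0)$ and $(-n,0)$ lie on the parabola $y=x^2-n^2$.
Hence
\[
a^nb^{-2n}a^n(o)=a^nb^{-2n}(n,0)=a^n(-n,0)=o.
\]
So the reduced word $a^nb^{-2n}a^n$ fixes $o$, and its trajectory contains
$(n,0)$. No finite set contains all the points $(n,0)$. By Lemma \ref{lem:finite},
$H\cap K=\Stab_K(o)$ is not finitely generated.
\end{proof}

Since $H$ and $K$ lie in $\Z^2\rtimes F$, we also recover
\cite[Corollary 3.4]{YZ26}.

\begin{cor}
Neither $\Z^2\rtimes F$ nor $\Z^2\rtimes\SL(2,\Z)$ is Howson.
\end{cor}

\section{Proof of Theorem \ref{thm:rank}}

We keep the group $K$ and, as in \cite[Section 4]{YZ26}, reduce its action
modulo $q$. We use Schreier's formula: a subgroup of finite index $d$ in a free
group of rank $2$ is free of rank $d+1$ \cite[Chapter I, Section 3]{LS77}.

\subsection{The subgroups $H_q$}
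For $q\geq2$, let $H_q=q\Z^2\rtimes\SL(2,\Z)$.

\begin{lem}\label{lem:two}
The group $H_q$ has rank $2$.
\end{lem}

\begin{proof}
Consider the elements $s(x,y)=(q-y,\,x)$ and $t(x,y)=(x+y,\,y)$ of $H_q$. Their
linear parts are the standard generators of $\SL(2,\Z)$. From
$s^2(x,y)=(q-x,\,q-y)$ we get
\[
s^2ts^2t^{-1}(x,y)=(x-q,\,y).
\]
This translation and its conjugate by $s$ generate $q\Z^2$. So
$H_q=\langle s,t\rangle$, and this group is not cyclic.
\end{proof}

\subsection{The ranks of the intersections}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Both $K$ and $H_q$ have rank $2$. The intersection $H_q\cap K$ is the stabilizer
of the origin for the action of $K$ on $(\Z/q\Z)^2$. The orbit of the origin is
finite and contains the $q$ distinct points $a^n(o)=(n,0)$, $0\leq n<q$. Therefore
$H_q\cap K$ has finite index $d\geq q$ in $K$, and it is free of rank
$d+1\geq q+1$.
\end{proof}

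\begin{rem}
The statement in \cite{YZ26}, with both ranks exactly $4$, follows as well. Let
$K'$ have index $3$ in $K$, so that $\rank(K')=4$, and let $H_q'=q\Z^2\rtimes F$.
The group $H_q'$ is generated by four elements. It maps onto $(\Z/2\Z)^4$ because
$F$ is free of rank $2$ and acts trivially on $q\Z^2/2q\Z^2$. Hence
$\rank(H_q')=4$. Finally, $H_q'\cap K'=H_q\cap K'$ has finite index at least $q$
in $K$, so its rank is finite and at least $q+1$.
\end{rem}

\subsection*{AI disclosure}
This note, including its proofs, was written by an AI model.

\end{document}
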